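# Weak Uniqueness for SDEs on Correlation Matrices and Spectrahedral Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusions whose state space is described by a matrix inequality and whose noise degenerates at the boundary like that of a Wishart process. Correlation matrices and positive semidefinite matrices are the main examples. We prove that the martingale problem is well posed from every starting point under two conditions: the drift satisfies the boundary inequality that is necessary for existence, and the coefficients have a modulus of continuity $o(1/|\log r|)$. This modulus is optimal, since uniqueness can fail for $O(1/|\log r|)$. In particular, we answer the question of weak uniqueness that Ahdida and Alfonsi left open for their mean-reverting correlation processes with non-constant coefficients. The proof rests on an identity in law which gives smoothing estimates for affine diffusions on positive semidefinite matrices, uniformly over all admissible constant drifts.

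*AMS Class 2020:* 60J60, 60H10, 35K65.

## Introduction

This paper deals with uniqueness in law for diffusions that are constrained by a matrix inequality. Our starting point is the mean-reverting correlation (MRC) process of Ahdida and Alfonsi [1]. It solves, on the set $\mathfrak C_d$ of correlation matrices,

$$dX_t=\big(\kappa(c-X_t)+(c-X_t)\kappa\big)dt+\sum_{n=1}^d a_n\Big(\sqrt{X_t-X_te^nX_t}\,dW_t\,e^n+e^n\,dW_t^T\sqrt{X_t-X_te^nX_t}\Big).\tag{1}$$

Here $W$ is a $d\times d$ Brownian matrix, $\kappa$ and $a=\mathrm{diag}(a_1,\dots,a_d)$ are nonnegative diagonal matrices, and $c\in\mathfrak C_d$. These three coefficients may depend on $(t,X_t)$. It is shown in [1] that a weak solution exists when they are continuous and

$$\kappa c+c\kappa-(d-2)a^2\succeq0.\tag{2}$$

Uniqueness is obtained there in two cases. For constant coefficients, the moments determine the law. For Lipschitz coefficients, an invertible initial value and a stronger form of (2) keep the process away from the boundary. Weak uniqueness under (2) alone is left open in [1, Section 2.3].

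The situation is the same on the cone of positive semidefinite matrices. Wishart processes (Bru [8]), affine processes (Cuchiero et al. [9]) and polynomial diffusions on compact sets (Filipović and Larsson [12]) are identified by their transforms or their moments. Mayerhofer, Pfaffel and Stelzer [14] treat general locally Lipschitz coefficients when the boundary is not attained.

Much more is known when the boundary is made of transversal hypersurfaces. On the orthant, Athreya, Barlow, Bass and Perkins [4] prove uniqueness for continuous coefficients if the drift points strictly inward. They also give a one-dimensional counterexample with a drift that vanishes like $1/|\log x|$. Bass and Perkins [6] allow the drift to vanish when the coefficients are Hölder continuous. Epstein and Mazzeo [10] develop a Schauder theory on manifolds with corners; see also Pop [15]. These works perturb products of squared Bessel processes. They do not apply near a matrix of corank two or more, where the state space looks like a non-polyhedral cone.

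We prove a general uniqueness theorem for such state spaces (Theorem 1). For the SDE (1) with $a_n>0$, it gives the following answer.

- Under (2), weak uniqueness holds from every $x\in\mathfrak C_d$, of any rank, if $\kappa,c,a$ have a modulus of continuity $o(1/|\log r|)$ in space. Moreover, (2) can be replaced by a condition that is necessary and sufficient for existence.
- In every dimension, weak uniqueness fails for some coefficients that satisfy (2) and have modulus $O(1/|\log r|)$.

The theorem also covers Wishart and matrix Jacobi equations with state-dependent coefficients. The boundary inequality is not assumed to be strict, so the solution may spend a positive time on the boundary and need not have a density. In this regime, the general results that we know require Hölder coefficients, even on the orthant.

The proof has two main ingredients. The first one is a smoothing estimate for the affine diffusion that is tangent to the process at a boundary point. An identity in law expresses its semigroup through a heat semigroup, with a loss of finitely many derivatives, and we then remove this loss. The closest work is that of Bailly et al. [5]. They also turn determinants in the Laplace variable into differential operators, and they bound $j$ derivatives of the Wishart semigroup by $jd$ derivatives of the test function. Our bounds involve only the supremum of the test function, and the drift need not be proportional to the diffusion parameter.

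The second ingredient is an estimate of the difference of two solutions in a norm with a logarithmic weight. It belongs to the perturbation method of Stroock and Varadhan [16]; see also Bass and Perkins [7]. We approximate the equation scale by scale, as in some proofs of Schauder estimates (Wang [17]).

Section 1 states the main result and reduces the generator to a normal form. Section 2 studies the affine model, and Section 3 proves uniqueness. Section 4 returns to MRC processes and gives the counterexample. An auxiliary lemma is postponed to the appendix.

### Notations

- $\mathcal S_d^+$ is the cone of positive semidefinite $d\times d$ matrices, and $\succeq$ is the associated order. We set $\langle x,y\rangle=\mathrm{Tr}(xy)$. The adjugate of $x$ is $\mathrm{adj}\,x$, and $e^n$ is the orthogonal projection on the $n$-th coordinate axis.
- $\Sigma[\zeta]$ is the value of a quadratic form $\Sigma$ at $\zeta$.
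- $\|f\|$ is the supremum norm. The constant $C$ may change from line to line.
- A continuous function $F(t,x)$ is *Dini–Lipschitz* if, on each compact set,
$$\sup_{t,\ |x-x'|\le r}|F(t,x)-F(t,x')|=o(1/|\log r|)\qquad(r\to0).$$
Hölder and Dini continuity in $x$, locally uniformly in $t$, imply this property. It is preserved by sums, products and smooth changes of the space variable.

## 1 Diffusions of Wishart type on spectrahedral domains

### 1.1 The main result

Let $\mathcal S$ be the space of symmetric block-diagonal matrices with given block sizes. Let $\Phi:\mathbb R^N\to\mathcal S$ be a smooth map with blocks $\Phi_i$, and set
$$E=\{x\in\mathbb R^N:\ \Phi(x)\succeq0\}.$$
For $u\in\mathcal S$, we denote by $\Phi_x^*u\in\mathbb R^N$ the gradient of $\langle u,\Phi(\cdot)\rangle$ at $x$. We consider
$$L_t=\frac12\sum_{p,q}\Sigma_{pq}(t,x)\partial_p\partial_q+\sum_p\beta_p(t,x)\partial_p .$$
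The coefficients $\Sigma\succeq0$ and $\beta$ are continuous on $\mathbb R_+\times E$, and $|\Sigma|^{1/2}+|\beta|\le C_T(1+|x|)$ for $t\le T$. A *solution starting from* $(t_0,x)$ is a continuous $E$-valued process with $X_{t_0}=x$ such that $f(X_t)-\int_{t_0}^tL_rf(X_r)dr$ is a local martingale for every smooth $f$.

We make the following assumptions for all $t\ge0$ and $x\in E$.

**(H1)** If $u\in\mathcal S$, $\Phi(x)u=0$ and $\Phi^*_xu=0$, then $u=0$.

**(H2)** There are a matrix $A(t,x)\in\mathcal S$ and a quadratic form $Q(t,x)$, both continuous in $(t,x)$, such that
$$\Sigma\,[\zeta+\Phi_x^*u]=4\,\mathrm{Tr}(\Phi uAu)+Q\,[\zeta,\Phi u],\qquad \zeta\in\mathbb R^N,\ u\in\mathcal S .$$

**(H3)** $A(t,x)$ is positive definite on $\ker\Phi(x)$. Moreover, $\Sigma(t,x)[\zeta]=0$ only if $\zeta=\Phi_x^*u$ for some $u\in\mathcal S$ with $\Phi(x)u=0$.

Assumption (H1) is the nondegeneracy condition of semidefinite programming [3]. Assumption (H2) says that the noise of $\Phi(X)$ is of Wishart type up to terms that are tangent to the boundary; no sign is imposed on $Q$. Assumption (H3) excludes any further degeneracy.

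**Theorem 1** — *Assume (H1)–(H3).*

*(i) There is a solution starting from every $(t_0,x)\in\mathbb R_+\times E$ if and only if*
$$L_t(\det\Phi_i)(x)\ge0\quad\text{for all $t$, all $i$, and all $x\in E$ with }\det\Phi_i(x)=0.\tag{3}$$

*(ii) If (3) holds and $A$, $Q$, $\beta$ are Dini–Lipschitz, this solution is unique in law for every starting point.*

Part (i) follows standard lines, and the content of the theorem is part (ii). Here are three examples, for which (H1)–(H3) are checked by expanding the quadratic form. Correlation matrices are treated in Section 4.

- For $E=\mathcal S_d^+$, $\Phi(x)=x$ and $A(t,x)\succ0$, consider
$$dX=\beta\,dt+\sqrt X\,dW\sqrt A+\sqrt A\,dW^T\sqrt X .$$
Then $\Sigma[w]=4\mathrm{Tr}(xwAw)$. By (6) below and continuity, (3) means that $v^T(\beta-(d-1)A)v\ge0$ whenever $xv=0$.
- For $\Phi(x)=\mathrm{diag}(x,I-x)$ and $\Sigma[w]=4\mathrm{Tr}(xw(I-x)w)$, we get matrix Jacobi processes with a general drift.
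- For blocks of size one, we get the Kimura operators of [10]. The additional cross terms $\sqrt{x_ix_j}\,\gamma_{ij}$ allowed in [6] are not considered here.

### 1.2 A normal form for the generator

Fix $m\ge0$ and block sizes $k_i$ with sum $k\ge0$. The *model space* is
$$M=\{y=(\xi,s):\ \xi\in\mathbb R^m,\ s=\mathrm{diag}(s_i),\ s_i\in\mathcal S^+_{k_i}\}.$$
From now on $\partial_p$ denotes a derivative in $\xi$, and $D=(D_{pq})$ is the gradient in $s$ for the trace product. We set $(DsD)_{pq}=\sum_{l,l'}s_{ll'}D_{pl}D_{l'q}$. For a constant symmetric matrix $b=\mathrm{diag}(b_i)$, the *model operator* is
$$L^0=\tfrac12\Delta_\xi+2\,\mathrm{Tr}(DsD)+\langle b,D\rangle .\tag{4}$$

Let $z=\mathrm{diag}(z_i)$ with $z_i\in\mathbb R^{n\times k_i}$. The *lift* of a function $f$ on $M$ is $\tilde f=f\circ\pi$, where $\pi(\xi,z)=(\xi,z^Tz)$. The chain rule gives, within each block,
$$\sum_lz_{lp}\partial_{z_{lq}}\tilde f=2\big((sD)_{pq}f\big)\circ\pi,\qquad \sum_l\partial_{z_{lp}}\partial_{z_{lq}}\tilde f=\big(4(DsD)_{pq}f+2nD_{pq}f\big)\circ\pi .\tag{5}$$
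For $f=\det s_i$ and $n=k_i-1$, the lift vanishes identically. Hence
$$2(DsD)\det s_i=-(k_i-1)\,\mathrm{adj}\,s_i\quad\text{and}\quad L^0\det s_i=\langle b_i-(k_i-1)I,\mathrm{adj}\,s_i\rangle\qquad\text{if }\det s_i=0.\tag{6}$$

Fix a smooth compactly supported function $\theta$ equal to $1$ on $\{|s|\le2\}$. Let $V,V'$ stand for any of the vector fields $\theta(s)(sD)_{pq}$. We denote by $(\mathcal D_\nu)$ the finite family made of

- the *principal* operators $\partial_p\partial_q$, $D_{pq}$ and $(DsD)_{pq}$;
- the *secondary* operators $\partial_p$, $V\partial_p$ and $VV'$.

**Proposition 2** — *Assume (H1)–(H3) and (3), and let $(t_0,x_0)\in\mathbb R_+\times E$. There is a smooth chart that sends $x_0$ to $0$ and a neighbourhood of $x_0$ in $E$ onto a neighbourhood of $0$ in a model space $M$, in which*
$$L_t=L^0+\sum_\nu c_\nu(t,y)\mathcal D_\nu,\qquad b_i\succeq(k_i-1)I\ \text{ for all }i.\tag{7}$$
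*The $c_\nu$ are continuous, and those of the principal operators vanish at $(t_0,0)$. They are Dini–Lipschitz if $A$, $Q$, $\beta$ are.*

*Proof :* Let $k_i=\dim\ker\Phi_i(x_0)$. Split each block along the range and the kernel of $\Phi_i(x_0)$, and write $\Phi^{11},\Phi^{12},\Phi^{21},\Phi^{22}$ for the four parts of $\Phi$. Near $x_0$ we have $\Phi^{11}\succ0$, and we set
$$T=\begin{pmatrix}-(\Phi^{11})^{-1}\Phi^{12}\\ I\end{pmatrix},\qquad s=T^T\Phi T=\Phi^{22}-\Phi^{21}(\Phi^{11})^{-1}\Phi^{12}.$$
Schur complements are used in a similar way for Wishart processes in [2]. We have $\Phi\succeq0$ if and only if $s\succeq0$.

Since $\Phi T=\binom0s$ and the lower part of $T$ is constant, $ds=T^T(d\Phi)T$. The gradient of $\langle v,s\rangle$ is therefore $\Phi_x^*(TvT^T)$. At $x_0$, the matrices $TvT^T$ are exactly the $u\in\mathcal S$ such that $\Phi u=0$. By (H1), $s$ is a submersion at $x_0$. We complete it into a chart $(\xi,s)$ with $\xi(x_0)=0$.

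Apply (H2) with $u=TvT^T$, so that $\Phi u=\binom0I sv\,T^T$. In the chart, the covariance at the covector $(\zeta,v)$ is
$$4\,\mathrm{Tr}(sv\hat Av)+\hat Q[\zeta,sv],\qquad \hat A=T^TAT,\tag{8}$$
where $\hat Q$ has the regularity of $Q$. By (H3), $\hat A$ and $\hat Q[\cdot,0]$ are positive definite at $(t_0,x_0)$. A linear change of $\xi$ and a congruence on $s$ preserve the form (8) and make both equal to the identity at that point.

The second-order operator with symbol (8) is a combination of $(DsD)_{pq}$, $\partial_p\partial_q$, $V\partial_p$ and $VV'$, up to first-order terms that vanish at $s=0$. The first-order coefficients of $L_t$ in the chart are combinations of $\beta$ and $\Sigma$ with smooth coefficients. Taking $b=(L_{t_0}s)(x_0)$, we get the decomposition (7) with the stated regularity.

It remains to prove the inequality on $b$. On $\{\det s_i=0\}$ we have $s_i\,\mathrm{adj}\,s_i=0$, so (8) vanishes at the gradient of $\det s_i$. Since $\Sigma\succeq0$, this gradient lies in $\ker\Sigma$. Now $\det\Phi_i$ is a smooth positive multiple of $\det s_i$, so (3) gives $L_t\det s_i\ge0$ on this set.

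Let $e$ be a unit vector. We evaluate at $t_0$ and $s_i=\varepsilon(I-ee^T)$, all other coordinates being zero. The functions $D\det s_i$ and $(DsD)\det s_i$ are homogeneous of degree $k_i-1$, while $VV'\det s_i=O(\varepsilon^{k_i})$. By (6),
$$0\le L_{t_0}\det s_i=\varepsilon^{k_i-1}\big(e^Tb_ie-(k_i-1)+o(1)\big),$$
and we let $\varepsilon\to0$. $\square$

### 1.3 Weak existence

*Proof of Theorem 1 (i) :* If $\det\Phi_i(x)=0$, the nonnegative process $\det\Phi_i(X_t)$ starts from zero. Its continuous drift cannot be negative at the starting point, so (3) is necessary.

Conversely, assume (3), and let a smooth function $f$ have a local maximum on $E$ at $x_0$. In the chart of Proposition 2, we have $\nabla_\xi f=0$, $\Delta_\xi f\le0$ and $Df\preceq0$ at the origin. Since $b\succeq0$,
$$L_{t_0}f(x_0)=\tfrac12\Delta_\xi f(0)+\langle b,Df(0)\rangle\le0.$$
Thus $\partial_t+L_t$ satisfies the positive maximum principle on $\mathbb R_+\times E$. By [11, Chapter 4, Theorem 5.4], the martingale problem then has a solution in the one-point compactification. The linear growth excludes explosion, and the paths are continuous because $L_t$ is a differential operator. $\square$

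## 2 Some regularity properties of the affine model

In this section, $L^0$ is given by (4) with $b_i\succeq(k_i-1)I$. By (6) and Theorem 1 (i), its martingale problem has solutions. Set $\psi_t(u)=u(I+2tu)^{-1}$, so that $\partial_t\psi=-2\psi^2$. For a solution $(\xi_t,S_t)$ starting from $(\xi,s)$ and for $u\succeq0$, Itô's formula gives
$$\mathbb E\big[e^{i\zeta\cdot\xi_t-\langle u,S_t\rangle}\big]=\exp\Big(i\zeta\cdot\xi-\frac t2|\zeta|^2-\int_0^t\langle b,\psi_r(u)\rangle dr-\langle\psi_t(u),s\rangle\Big).\tag{9}$$
The solution is thus unique and Markov. It is made of a Brownian motion $\xi+B_t$ and an independent affine diffusion $S_t^s$ in the sense of [9]. We denote its semigroup by $P_t$. By (9), it has the scaling $(t,\xi,s)\to(\rho^2t,\rho\xi,\rho^2s)$.

### 2.1 Lifted Hölder spaces

From now on, lifts use $n=4k$ rows in each block, and we write $Z=(\xi,z)$. A function of $Z$ is a lift if and only if it is invariant under the maps $z_i\mapsto O_iz_i$ with $O_i$ orthogonal. Convolution with a radial kernel therefore acts on functions on $M$. We use two such operators:

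- the heat semigroup $G_t$ in the variable $Z$;
- for $j\ge1$, the convolution $\Pi_j$ with a fixed smooth radial probability density supported in the unit ball, rescaled to the radius $2^{-j/2}$.

Let $\mathcal C^\alpha$ be the space of functions $f$ whose lift is in the usual space $C_b^\alpha$. For $0<h\le1$, we set
$$\|f\|_{\alpha,h}=\|\tilde f(\sqrt h\,\cdot)\|_{C^\alpha_b}.$$
We write $C_b^\infty(M)$ for the functions that are smooth up to the boundary in $(\xi,s)$ and bounded together with all their derivatives. We denote by $\|D^jf\|$ the supremum norm of the derivatives of order $j$ in $s$.

Lemma 11 in the appendix shows that a function with lift in $C_b^\infty$ belongs to $C_b^\infty(M)$, and that
$$\|D^jf\|\le C_j\|\nabla^{2j}\tilde f\|,\qquad \|L^0f\|\le C\|\nabla^2\tilde f\|,\qquad h\|\mathcal D_\nu f\|_{\alpha,h}\le C\|f\|_{2+\alpha,h}\quad(\alpha=0,\tfrac12).\tag{10}$$
If $f\in\mathcal C^{5/2}$, then $\Pi_jf\to f$ in $\mathcal C^2$, boundedly in $\mathcal C^{5/2}$. This defines $\mathcal D_\nu f$ and $L^0f$, and extends to $f$ the last two bounds of (10). It also extends Dynkin's formula to $\mathcal C^{5/2}$.

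### 2.2 An exchange identity and the smoothing property

We consider the differential operator with constant coefficients
$$\mathcal R_t=\det(I-2tD)^{2k}.$$
It has order $q=2k^2$, and its coefficients of order $j$ are constant multiples of $t^j$.

**Proposition 3** — *For $f\in C_b^\infty(M)$ and $t>0$, we have*
$$P_tf=G_tH,\qquad\text{where}\quad H(\xi,s)=\mathbb E\big[(\mathcal R_tf)(\xi,s+S_t^0)\big].$$

*Proof :* Let $W$ be a Brownian motion in the space of the variable $z$, independent of everything else. A Gaussian integration gives
$$\mathbb E\big[e^{-\langle u,(z+W_t)^T(z+W_t)\rangle}\big]=\det(I+2tu)^{-2k}\,e^{-\langle\psi_t(u),z^Tz\rangle}.$$
The initial value enters this formula and (9) through the same factor. Hence, for $s=z^Tz$,
$$S_t^s+W_t^TW_t\ \overset{law}{=}\ S_t^0+(z+W_t)^T(z+W_t).\tag{11}$$

Next, we claim that
$$f(\xi,s)=\mathbb E\big[(\mathcal R_tf)(\xi,s+W_t^TW_t)\big].\tag{12}$$
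For $f=e^{i\langle u,s\rangle}$, the operator $\mathcal R_t$ multiplies $f$ by $\det(I-2itu)^{2k}$, and the expectation divides it by the same number. Fourier inversion gives (12) for smooth compactly supported functions. A cutoff and dominated convergence extend it to $C_b^\infty(M)$.

We now insert (12) in $P_tf(\xi,s)=\mathbb E[f(\xi+B_t,S_t^s)]$ and use (11):
$$P_tf(\xi,z^Tz)=\mathbb E\big[(\mathcal R_tf)\big(\xi+B_t,\ S_t^0+(z+W_t)^T(z+W_t)\big)\big].$$
The right-hand side is the lift of $G_tH$. $\square$

This identity costs $q$ derivatives of $f$ and returns arbitrarily many. Since $P_t$ is also a contraction for the supremum norm, the cost can be removed.

**Theorem 4** — *For every bounded measurable $f$ and every $t>0$, the lift of $P_tf$ is smooth, and*
$$\|\nabla^j\widetilde{P_tf}\|\le C_j\,t^{-j/2}\|f\|,\qquad j\ge0.\tag{13}$$
*The constants do not depend on $b$. In particular, $\|D^jP_tf\|\le C_j\,t^{-j}\|f\|$.*

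*Proof :* We first take $f\in C_b^\infty(M)$. Proposition 3 and the usual bounds for the heat semigroup give
$$t^{j/2}\|\nabla^j\widetilde{P_tf}\|\le C_j\sum_{l\le q}t^l\|D^lf\|.\tag{14}$$
By Lemma 11, $P_tf\in C^\infty_b(M)$, and for each $T>0$ the number
$$K=\sup_{0<t\le T}t^{q+1}\|D^{q+1}P_tf\|$$
is finite.

Let $g\in C_b^\infty(M)$. We apply the one-dimensional interpolation inequality on the half-lines $\{s+\lambda e:\lambda\ge0\}$ with $e\succeq0$. By polarization, for all $\tau,\varepsilon>0$,
$$\sum_{l\le q}\tau^l\|D^lg\|\le\varepsilon\,\tau^{q+1}\|D^{q+1}g\|+C_\varepsilon\|g\|.\tag{15}$$

Write $P_tf=P_\tau g$ with $\tau=t/2$ and $g=P_\tau f$, so that $\|g\|\le\|f\|$. Combining (10), (14) and (15), we get $K\le C\varepsilon K+CC_\varepsilon\|f\|$. Choosing $\varepsilon$ small gives $K\le C\|f\|$, with $C$ independent of $T$ and $b$. The left-hand side of (15) is then at most $C\|f\|$, and (14) applied to $g$ at time $\tau$ gives (13).

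Finally, by the Arzelà–Ascoli theorem, the functions with $\|f\|\le1$ for which (13) holds form a class that is closed under pointwise limits. This class thus contains all Borel functions bounded by $1$. $\square$

### 2.3 A Schauder estimate

The passage from (13) to Hölder estimates is a classical argument of semigroup theory (see Lunardi [13]). We give it for completeness.

**Lemma 5** — *Let $0<h\le1$. Let $F:[0,h]\to\mathcal C^{1/2}$ be bounded, and continuous for the supremum norm. Then $v(t)=\int_0^tP_{t-r}F(r)dr$ satisfies*
$$\sup_{t\le h}\|v(t)\|_{5/2,h}\le Ch\sup_{t\le h}\|F(t)\|_{1/2,h}.$$
*Moreover, $v$ is $C^1$ in time for the supremum norm, and $\partial_tv=L^0v+F$.*

*Proof :* By scaling, we may take $h=1$. Let $\|f\|_{1/2,1}\le1$. By Dynkin's formula and (10),
$$\|P_tf-f\|\le2\|f-G_tf\|+t\|L^0G_tf\|\le Ct^{1/4}.$$
We write
$$P_tf=\sum_{i<l}P_{2^it}\big(f-P_{2^it}f\big)+P_{2^lt}f,$$
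apply (13) to each term, and let $l\to\infty$. This gives
$$\|\nabla^j\widetilde{P_tf}\|\le Ct^{1/4-j/2},\qquad j=1,2,3 .$$
For $j\le2$ these bounds are integrable on $(0,1)$. For $|Z-Z'|=\varrho$, the increment of $\nabla^2\tilde v$ is at most
$$C\sup_r\|F(r)\|_{1/2,1}\int_0^1\min(t^{-3/4},\varrho\,t^{-5/4})\,dt\le C\sup_r\|F(r)\|_{1/2,1}\,\varrho^{1/2}.$$
This proves the estimate.

Dynkin's formula applied to $P_tf$ gives $\partial_tP_tf=L^0P_tf$ for $t>0$, and this function is $O(t^{-3/4})$. By Fubini's theorem, $v(t)=\int_0^t(L^0v+F)(r)dr$. Hence $v$ is continuous in time for the supremum norm, and then in $\mathcal C^2$ by interpolation. The integrand is therefore continuous. $\square$

## 3 Weak uniqueness

We first consider small perturbations of the model. Throughout Sections 3.1 and 3.2,
$$L_t=L^0+\sum_\nu c_\nu(t,y)\mathcal D_\nu$$
is a diffusion operator that satisfies the positive maximum principle on $M$. The $c_\nu$ are continuous with compact support in $\mathbb R_+\times M$, and
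$$|c_\nu|\le\eta,\qquad|\tilde c_\nu(t,Z)-\tilde c_\nu(t,Z')|\le\frac\eta j\quad\text{for }|Z-Z'|\le2^{-j/2},\ j\ge1.\tag{16}$$
As in Section 1.3, there is a solution starting from every point. Constants may depend on $M$ and $b$, but not on $\eta$ or on the level $j$.

### 3.1 The backward equation on one time step

We set
$$\|f\|_{(j)}=\|f\|_{5/2,\,2^{-j}},\qquad L_t^{(j)}=L^0+\sum_\nu(\Pi_jc_\nu)\mathcal D_\nu .$$
Note that $\|f\|_{(j-1)}\le2^{5/4}\|f\|_{(j)}$. The operator $L^{(j)}$ need not satisfy the maximum principle, and we only use it analytically.

**Lemma 6** — *Let $\eta$ be small enough, $j\ge1$, $g\in\mathcal C^{5/2}$ and $0<t''-t'\le2^{-j}$. There is a solution $w$ of $\partial_tw+L_t^{(j)}w=0$ on $[t',t'']$ with $w(t'')=g$ and $\sup_t\|w(t)\|_{(j)}\le C\|g\|_{(j)}$. If $t''-t'=2^{-j}$, then*
$$\|w(t')\|_{(j)}\le C\|g\|+C\eta\|g\|_{(j)}.\tag{17}$$
*Set $\mathcal E(t)=(L_t-L_t^{(j)})w(t)$. Every solution $X$ of the martingale problem for $L$ on $[t',t'']$ satisfies*
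$$\mathbb E[g(X_{t''})]-\mathbb E[w(t',X_{t'})]=\int_{t'}^{t''}\mathbb E[\mathcal E(t,X_t)]\,dt .\tag{18}$$
*Last, for $i\ge j$ and $|Z-Z'|\le2^{-i/2}$,*
$$2^{-j}\|\mathcal E(t)\|\le\frac{C\eta}j\|g\|_{(j)},\qquad 2^{-j}|\tilde{\mathcal E}(t,Z)-\tilde{\mathcal E}(t,Z')|\le\frac{C\eta}i\|g\|_{(j)}.\tag{19}$$

*Proof :* Let $h=2^{-j}$. We solve
$$w(t)=P_{t''-t}\,g+\int_t^{t''}P_{r-t}\sum_\nu(\Pi_jc_\nu)(r)\,\mathcal D_\nu w(r)\,dr .$$
We work in the Banach space of functions of time that are bounded in $\mathcal C^{5/2}$ and continuous for the supremum norm, with the norm $\sup_t\|w(t)\|_{(j)}$.

We have $P_tg=g+\int_0^tP_rL^0g\,dr$. By Lemma 5 and (10), the first term therefore has norm at most $C\|g\|_{(j)}$. Since $\|\Pi_jc_\nu\|_{1/2,h}\le C\eta$, the same two results show that the integral defines a linear map of norm at most $C\eta$. For small $\eta$ there is a fixed point, and it solves the backward equation by Lemma 5. Theorem 4 gives $\|P_hg\|_{(j)}\le C\|g\|$, and (17) follows.

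To get (18), apply Itô's formula to $\Pi_iw$, which is smooth in space up to the boundary. The local martingale is bounded. As $i\to\infty$, $\Pi_iw\to w$ in $\mathcal C^2$ uniformly in time, and $\partial_t\Pi_iw\to\partial_tw$ boundedly.

Last, $\mathcal E=\sum_\nu(c_\nu-\Pi_jc_\nu)\mathcal D_\nu w$. By (16), the first factor is at most $\eta/j$, and its increment is at most $2\eta/i$. By (10), $h\mathcal D_\nu w$ is bounded by $C\|g\|_{(j)}$, and its increment is at most $C2^{-(i-j)/4}\|g\|_{(j)}$. Since $2^{-(i-j)/4}/j\le C/i$, we obtain (19). $\square$

### 3.2 Uniqueness for small perturbations

The error made at level $j$ is of order $\eta/j$, which is not summable. We therefore measure the difference of two solutions in a norm that allows a slow growth with $j$.

**Theorem 7** — *There is $\eta>0$, depending only on $M$ and $b$, such that the martingale problem for $L$ is well posed under (16).*

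*Proof :* Consider two solutions that have the same law at a time $t_*$. Let $\Delta_t$ be the difference of their laws at time $t$, and set
$$\mathfrak m=\sup\Big\{\frac{|\Delta_t(g)|}{\sqrt j}:\ t_*\le t\le t_*+\tfrac12,\ \ j\ge1,\ \ \|g\|_{(j)}\le1\Big\}.$$
We have $\mathfrak m\le2$, and we will show that $\mathfrak m\le C\eta\,\mathfrak m$.

*Step 1: rough test functions.* Let $F$ satisfy $\|F\|\le1/j$, and $|\tilde F(Z)-\tilde F(Z')|\le1/i$ whenever $i\ge j$ and $|Z-Z'|\le2^{-i/2}$. We claim that
$$|\Delta_t(F)|\le C\,\mathfrak m/\sqrt j,\qquad t_*\le t\le t_*+\tfrac12 .\tag{20}$$
First, $\|\Pi_jF\|_{(j)}\le C/j$. For $i\ge j$, we have $\|F-\Pi_iF\|\le1/i$. The derivatives of the kernel have zero integral, so that $\|\nabla^l\widetilde{\Pi_iF}\|\le C2^{li/2}/i$ for $l=1,2,3$. Hence $\|\Pi_{2i}F-\Pi_iF\|_{(2i)}\le C/i$. The series
$$F=\Pi_jF+\sum_{i\in\{j,2j,4j,\dots\}}(\Pi_{2i}F-\Pi_iF)$$
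converges uniformly. Therefore $|\Delta_t(F)|\le C\mathfrak m\sum_{l\ge0}(2^lj)^{-1/2}$, which is (20).

*Step 2: an approximate solution.* Fix $T\in(t_*,t_*+\frac12]$, $J\ge1$ and $g$ with $\|g\|_{(J)}\le1$. We go backward in time while lowering the level. Set $t_J=T$ and $g_J=g$. Given $t_j>t_*$ and $g_j$, let
$$t_{j-1}=\max(t_j-2^{-j},t_*).$$
Let $w_j$ and $\mathcal E_j$ be given by Lemma 6 at level $j$ on $[t_{j-1},t_j]$, with terminal value $g_j$, and set $g_{j-1}=w_j(t_{j-1})$. We stop at the index $j_0$ for which $t_{j_0-1}=t_*$. Since $T-t_*\le\frac12$, we have $j_0\ge1$.

Let $N_j=\|g_j\|_{(j)}$. For $j>j_0$ the time step has full length. By (17), there is $C_1\ge1$ such that, for small $\eta$,
$$N_{j-1}\le C_1\|g_j\|+\tfrac14N_j .$$
We also apply (18) to a solution starting from an arbitrary point at time $t_{j-1}$. With (19), this gives
$$\|g_{j-1}\|\le\|g_j\|+C_2\,\eta N_j/j .$$
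Assume that $2C_1C_2\eta\le\frac14$. Since $1+\frac1{4j}\le(\frac j{j-1})^{1/4}$, a downward induction from $j=J$ yields
$$\|g_j\|\le(J/j)^{1/4},\qquad N_j\le2C_1(J/j)^{1/4},\qquad j_0\le j\le J.\tag{21}$$

*Step 3: conclusion.* We subtract the identities (18) for the two solutions and sum over $j$. Since $\Delta_{t_*}=0$,
$$\Delta_T(g)=\sum_{j=j_0}^J\int_{t_{j-1}}^{t_j}\Delta_t(\mathcal E_j(t))\,dt .$$
By (19) and (20), the $j$-th term is at most $C\eta N_j\mathfrak m/\sqrt j$ in absolute value. By (21),
$$|\Delta_T(g)|\le C\eta\,\mathfrak m\,J^{1/4}\sum_{j=1}^Jj^{-3/4}\le C\eta\,\mathfrak m\sqrt J .$$
Thus $\mathfrak m\le C\eta\,\mathfrak m$, and $\mathfrak m=0$ if $\eta$ is small.

The two solutions therefore have the same marginal laws on $[t_*,t_*+\frac12]$, and then at all later times by iteration. Uniqueness of the marginal laws for all initial conditions implies uniqueness in law [11, Chapter 4, Theorem 4.2]. $\square$

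### 3.3 Localization

We use two standard facts, applied to the process $(t,X_t)$ [11, Chapter 4, Theorems 6.1 and 6.2]. If a martingale problem is well posed, so is the problem stopped on leaving an open set. If the stopped problems have unique solutions for the sets of a countable open cover, uniqueness holds for the full problem.

*Proof of Theorem 1 (ii) :* Fix $(t_0,x_0)$ and work in the chart of Proposition 2. We rescale by
$$t=\rho^2t',\qquad \xi=\rho\xi',\qquad s=\rho^2s'.$$
On $\{|y'|\le2\}$, the generator becomes $L^\rho=L^0+\sum_\nu c_\nu^\rho\mathcal D_\nu$. Here $c_\nu^\rho(t',y')=c_\nu(t,y)$ for a principal operator, and there is an additional factor $\rho$ or $\rho^2$ for a secondary one. Hence all the $c_\nu^\rho$ tend to zero as $\rho\to0$, uniformly on the ball of radius $2$ around $(t_0/\rho^2,0)$.

Let $\chi$ be a translate of a fixed smooth cutoff with values in $[0,1]$, supported in the unit ball around this point and equal to $1$ near it. The operator
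$$(1-\chi)L^0+\chi L^\rho=L^0+\sum_\nu\chi c_\nu^\rho\,\mathcal D_\nu\tag{22}$$
satisfies the positive maximum principle, as a convex combination of two operators that do.

Let $\omega$ be a common spatial modulus of continuity of the $c_\nu$ near $(t_0,0)$. The map $\pi$ is Lipschitz on bounded sets. For $|Z-Z'|\le2^{-j/2}$, the increment of the lift of $\chi c_\nu^\rho$ is thus at most
$$\omega(C\rho\,2^{-j/2})+\varepsilon_\rho\,2^{-j/2},\qquad\text{where }\varepsilon_\rho\to0\text{ as }\rho\to0 .$$
Since $\omega(r)|\log r|\to0$, we have $\sup_{j\ge1}j\,\omega(C\rho2^{-j/2})\to0$ as $\rho\to0$. So (16) holds for small $\rho$, and the martingale problem for (22) is well posed by Theorem 7.

This operator coincides with $L^\rho$ where $\chi=1$. The problem for $L$, stopped on leaving a small neighbourhood of $(t_0,x_0)$, therefore has a unique solution. Countably many such neighbourhoods cover $\mathbb R_+\times E$, which gives the claim. $\square$

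## 4 Application to MRC processes

We return to the SDE (1), with $d\ge2$. Its weak solutions are the solutions of the associated martingale problem, whose generator we denote by $L_t$. The dynamics of the determinant is computed in [1, Appendix B.1]:
$$\begin{aligned}L_t\det x&=\langle\mathrm{adj}\,x,\ \kappa c+c\kappa-(d-2)a^2\rangle-\det x\ \mathrm{Tr}(2\kappa+a^2),\\ \frac d{dt}\langle\det X\rangle_t&=4\det X_t\,\big(\langle\mathrm{adj}\,X_t,a^2\rangle-\det X_t\,\mathrm{Tr}\,a^2\big).\end{aligned}\tag{23}$$
For fixed parameter values these are polynomial identities, so they also hold at singular matrices.

### 4.1 Weak existence and uniqueness

**Corollary 8** — *Let $\kappa,c,a$ be continuous on $\mathbb R_+\times\mathfrak C_d$, with $a_n>0$ for all $n$. The SDE (1) has a weak solution in $\mathfrak C_d$ from every starting point if and only if*
$$v^T\big(\kappa c+c\kappa-(d-2)a^2\big)(t,x)\,v\ge0\qquad\text{whenever }xv=0.\tag{24}$$
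*This holds in particular under (2). If moreover $\kappa,c,a$ are Dini–Lipschitz, the solution is unique in law for every starting point.*

*Proof :* We identify $\mathbb R^N$ with the symmetric matrices with zero diagonal, and let $\Phi$ restore the unit diagonal. Then $\Phi_x^*u$ is the off-diagonal part of $u$. If $u$ is diagonal and $xu=0$, then $u_{nn}=(xu)_{nn}=0$. This is (H1).

For a symmetric matrix $w$, the quadratic variation of $\langle w,X\rangle$ has the rate
$$4\sum_na_n^2\big(w(x-xe^nx)w\big)_{nn}=4\,\mathrm{Tr}(xwa^2w)-4\sum_na_n^2\,(xw)_{nn}^2 ,$$
which does not depend on the diagonal of $w$. Substituting $w=\zeta+u$ and expanding gives (H2) with $A=a^2$. The coefficients of $Q$ are polynomial in $x$ and $a$.

Each matrix $x-xe^nx$ is positive semidefinite. If the rate vanishes at $w=\zeta$, we thus have $(x-xe^nx)\zeta e^n=0$ for every $n$. This means that $x\zeta=x\Lambda$ with $\Lambda=\mathrm{diag}((x\zeta)_{nn})$. Then $u=\zeta-\Lambda$ satisfies $xu=0$ and $\Phi_x^*u=\zeta$, so (H3) holds.

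By (23), condition (3) is (24) restricted to the matrices of rank $d-1$. Now let $xv=0$ with $|v|=1$. The matrix $x+\varepsilon(I-vv^T)$, normalized to have a unit diagonal, has rank $d-1$. As $\varepsilon\to0$, it tends to $x$ and its kernel tends to $\mathbb Rv$. By continuity, (3) and (24) are equivalent, and Theorem 1 applies. $\square$

### 4.2 The modulus of continuity is optimal

The next example carries the one-dimensional counterexample of [4] over to correlation matrices by means of the determinant. For $\lambda\in(0,2]$, we set
$$\ell(\lambda)=5-\log\lambda,\qquad\delta(\lambda)=4/\ell(\lambda),\qquad\phi(\lambda)=\lambda\,\ell(\lambda),$$
and $\delta(0)=\phi(0)=0$. Note that $\ell\ge4$.

**Theorem 9** — *Let $d\ge2$, $a=c=I$ and $\kappa(x)=\frac12\big(d-2+\delta(\det x)\big)I$. These coefficients satisfy (2) and have a modulus of continuity $O(1/|\log r|)$. From every $x\in\mathfrak C_d$ of rank $d-1$, the SDE (1) has two weak solutions with different laws.*

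*Proof :* The matrix in (2) is $\delta(\det x)I\succeq0$. The function $\delta$ is increasing and concave, and $\det$ is Lipschitz on $\mathfrak C_d$. This gives the modulus.

Consider first a solution for the constant coefficient $\kappa=\frac{d-2}2I$. By (23), $\det X_t$ is a nonnegative supermartingale that starts from zero, so it vanishes identically. Since $\delta(0)=0$, this process also solves the equation of the theorem.

For $0<\varepsilon\le1$, let $X^\varepsilon$ be a solution with $\delta(\det x)$ replaced by $\delta(\det x+\varepsilon)$, and let $L^\varepsilon$ be its generator. Put $\lambda=\det x+\varepsilon$ and $\sigma(x)=\mathrm{Tr}(\mathrm{adj}\,x)\ge0$. We have $\phi'=\ell-1$ and $\phi''=-1/\lambda$, so (23) gives
$$L^\varepsilon\phi(\lambda)=(\ell-1)\big(\delta\sigma-d(d-1+\delta)\det x\big)-\frac{2\det x\,(\sigma-d\det x)}{\lambda}\ \ge\ \sigma-d^2\phi(\lambda).$$
Here we used $(\ell-1)\delta\ge3$, $\delta\le1$ and $\det x\le\lambda$. Hence
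$$\mathbb E\,\phi(\det X^\varepsilon_1+\varepsilon)+d^2\,\mathbb E\int_0^1\phi(\det X_t^\varepsilon+\varepsilon)\,dt\ \ge\ \mathbb E\int_0^1\sigma(X_t^\varepsilon)\,dt .$$

The coefficients are bounded and converge uniformly as $\varepsilon\to0$. Along a subsequence, $X^\varepsilon$ therefore converges in law to a solution $X$ of the equation of the theorem. This solution satisfies the last inequality with $\varepsilon=0$. The right-hand side is positive, because $\sigma(x)>0$ when $x$ has rank $d-1$. Thus $\det X$ is not almost surely identically zero, and the two solutions have different laws. $\square$

**Remark 10** — In [1, Section 2.3], a weak solution is constructed as a subsequential limit of a scheme that freezes the coefficients on each time step. Under (2) and the uniqueness assumptions of Corollary 8, the whole sequence converges in law. Some positivity of $a$ is needed in that corollary: for $a=0$, equation (1) is an ODE, for which even Hölder coefficients do not ensure uniqueness.

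## References

[1] A. Ahdida and A. Alfonsi. A mean-reverting SDE on correlation matrices. *Stochastic Process. Appl.*, 123, 2013. arXiv:1108.5264.

[2] A. Ahdida and A. Alfonsi. Exact and high-order discretization schemes for Wishart processes and their affine extensions. *Ann. Appl. Probab.*, 23, 2013.

[3] F. Alizadeh, J.-P. Haeberly and M. Overton. Complementarity and nondegeneracy in semidefinite programming. *Math. Programming*, 77, 1997.

[4] S. R. Athreya, M. T. Barlow, R. F. Bass and E. A. Perkins. Degenerate stochastic differential equations and super-Markov chains. *Probab. Theory Related Fields*, 123:484–520, 2002.

[5] G. Bailly, R. E. Gaunt, F. Ouimet, D. Richards and R. von Sachs. Stein's method for the Wishart distribution. arXiv:2606.04859, 2026.

[6] R. F. Bass and E. A. Perkins. Degenerate stochastic differential equations with Hölder continuous coefficients and super-Markov chains. *Trans. Amer. Math. Soc.*, 355:373–405, 2003.

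[7] R. F. Bass and E. A. Perkins. A new technique for proving uniqueness for martingale problems. *Astérisque*, 327, 2009.

[8] M.-F. Bru. Wishart processes. *J. Theoret. Probab.*, 4:725–751, 1991.

[9] C. Cuchiero, D. Filipović, E. Mayerhofer and J. Teichmann. Affine processes on positive semidefinite matrices. *Ann. Appl. Probab.*, 21:397–463, 2011.

[10] C. L. Epstein and R. Mazzeo. *Degenerate Diffusion Operators Arising in Population Biology*. Annals of Mathematics Studies, Princeton University Press, 2013.

[11] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.

[12] D. Filipović and M. Larsson. Polynomial diffusions and applications in finance. *Finance Stoch.*, 20, 2016.

[13] A. Lunardi. *Analytic Semigroups and Optimal Regularity in Parabolic Problems*. Birkhäuser, 1995.

[14] E. Mayerhofer, O. Pfaffel and R. Stelzer. On strong solutions for positive definite jump diffusions. *Stochastic Process. Appl.*, 121, 2011.

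[15] C. A. Pop. Existence, uniqueness and the strong Markov property of solutions to Kimura diffusions with singular drift. *Trans. Amer. Math. Soc.*, 369:5543–5579, 2017.

[16] D. W. Stroock and S. R. S. Varadhan. *Multidimensional Diffusion Processes*. Springer, 1979.

[17] X.-J. Wang. Schauder estimates for elliptic and parabolic equations. *Chinese Ann. Math. Ser. B*, 27, 2006.

## A An auxiliary result on lifted functions

**Lemma 11** — *Let $f$ be a function on $M$ whose lift, with $n=4k$ rows, is in $C_b^\infty$. Then $f\in C_b^\infty(M)$ and (10) holds.*

*Proof :* Let $z,z'$ be given, and let $e\succeq0$ be block-diagonal. In each block, the columns of $z$ and $z'$ span a space of dimension at most $2k_i\le n-k_i$. Hence there is $w$ such that
$$w^Tw=e,\qquad w^Tz=w^Tz'=0 .$$
Then $|w|^2=\mathrm{Tr}\,e$ and $f(\xi,z^Tz+\lambda^2e)=\tilde f(\xi,z+\lambda w)$, and the same holds with $z'$.

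The function $f$ is continuous on $M$ and smooth where $s\succ0$, since we may take $z_i=\binom{\sqrt{s_i}}{0}$. Comparing Taylor coefficients in $\lambda$, we get on $\{s\succ0\}$
$$(\partial_e^jf)\circ\pi(\xi,z)=\frac{j!}{(2j)!}\,\partial_w^{2j}\tilde f(\xi,z).\tag{25}$$
The same formula holds for the derivatives of $f$ in $\xi$.

A homogeneous polynomial in $e$ is controlled by its values on $\{e\succeq0,\ \mathrm{Tr}\,e\le1\}$, because this set has a nonempty interior. All the derivatives of $f$ are therefore bounded in the interior of $M$, and the first bound of (10) holds. As $M$ is convex, these derivatives extend continuously to the boundary, and by Whitney's extension theorem $f$ is the restriction of a smooth function. In particular, (25) holds everywhere.

For $j=1$, the same vector $w$ can be used in (25) at $z$ and at $z'$. The supremum norm and the Hölder seminorm of the lift of $Df$ are thus bounded by a constant times those of $\nabla^2\tilde f$. By the second identity of (5), this is also true for $(DsD)f$. This gives the bound on $L^0f$, and the last bound of (10) for the principal operators.

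By the first identity of (5), each field $V$ lifts to a vector field in $Z$ whose coefficients are smooth and bounded together with their derivatives. The secondary operators therefore lift to differential operators of order at most two with such coefficients. For them, the last bound of (10) follows from the product rule and $h\le1$. $\square$
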